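# The representation theory of lattice current algebras from one idempotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Faddeev, Fröhlich and Schomerus classified the irreducible representations of the lattice current algebras $K_N$ and identified their braided representation category with that of $K_1$. We give a short, complete proof. The product $P$ of the integrals at all sites but one satisfies $K_NPK_N=K_N$ and $PK_NP\cong K_1$. These facts rest on two one-line identities, and the resulting equivalence $W\mapsto PW$ preserves tensor products strictly.

## 1. Introduction

Let $H$ be a semisimple modular Hopf algebra over $\mathbb C$, of dimension $d$, with simple modules $V^I$. The paper [AFFS] attaches to a periodic lattice with $N$ sites an algebra $K_N$ with a coproduct $\Delta_N$, and forms an inductive limit $K_\infty$. The definitions are recalled below. Its main results are the following.

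**Theorem A.** *For $1\le N<\infty$, the algebra $K_N$ has pairwise non-isomorphic simple modules $W_N^{IJ}$ of dimension $d^{N-1}\dim V^I\dim V^J$, and every module is a direct sum of these. If $H$ has the $\ast$-structure assumed in [AFFS], then $K_N$ has the involution given there, and the $W_N^{IJ}$ are $\ast$-representations on Hilbert spaces.*

**Theorem B.** *For $1\le N\le\infty$, the braided tensor category of representations of $(K_N,\Delta_N)$ is equivalent to that of the Hopf algebra $(K_1,\Delta_1)$.*

For $N=\infty$, "representation" means a direct sum of the limit modules $W_\infty^{IJ}$, and $\Delta_\infty$ is a pointwise limit of operators. Section 6 makes this precise and shows that Theorem B is false if all modules are allowed.

### Earlier work

The proof in [AFFS] constructs the irreducible modules directly. It proves irreducibility for an auxiliary holonomy algebra, joins $N-1$ copies by Jordan–Wigner tails of $R$-matrices, and distinguishes the results by central Verlinde projectors. For essential steps it refers to [AGS] and [AS].

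Nill [N] observed that a change of variables turns $K_N$ into a periodic Hopf spin chain. Building on work of Majid and of Reshetikhin and Semenov-Tian-Shansky, he showed that $K_1\cong D(H)\cong H\otimes H$, where $D(H)$ is the Drinfeld double. He also noted that the original treatment of $N=\infty$ was heuristic.

Nill and Szlachányi [NS] analysed open chains by Takesaki duality and constructed their $D(H)$-coactions. Hausser and Nill [HN] realised periodic chains as diagonal crossed products. As I recall, Hausser's thesis [Ha] goes on to match their irreducible modules with those of $D(H)$; I have not been able to consult its full text. Analogous Morita equivalences are known for tube algebras [NY, BZ].

### What is new

The contribution is the proof.

1. We obtain the equivalence between $K_N$-modules and $K_1$-modules from identities (7) and (8) below, without first constructing any irreducible $K_N$-module. We need no Heisenberg double, Takesaki duality, Jordan–Wigner transformation, Verlinde algebra or basis theorem for $K_N$.
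2. The same functor proves Theorem B, including a rigorous version for $N=\infty$.
3. Unitarity reduces to averaging over a finite group. This uses Lemma 4, which I have not found in the literature. The lemma also shows that a sign condition assumed in [AS] can always be met.

The known preparatory steps are proved here too, with credit where they occur.

### Results used without proof

Besides the basic properties of ribbon Hopf algebras, Sections 2–6 use three textbook facts.

**(a) Integrals** [Mo, Ch. 1–3]. Let $p\in H$ be the idempotent with $hp=ph=\varepsilon(h)p$ and $\varepsilon(p)=1$. Every element of $H$ has the form $(f\otimes\mathrm{id})\Delta(p)$ with $f\in H^*$. For any module $E$, the module $H\otimes E$ is free of rank $\dim E$.

**(b) The Drinfeld double** [Ka, Ch. IX]. Consider the algebra generated by $H$ and the coefficients of an invertible $T$, subject to $(\Delta\otimes\mathrm{id})T=T_{13}T_{23}$ and $T\Delta(h)=\Delta^{\rm op}(h)T$. It is a quasitriangular Hopf algebra with $R$-matrix $T$. Its coproduct extends $\Delta$ by $T\mapsto T_{13}T_{12}$.

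**(c) Full idempotents** [La, §18]. If $P\in K$ is idempotent and $KPK=K$, then $W\mapsto PW$ is an equivalence from $K$-modules to $PKP$-modules. Its inverse is $V\mapsto KP\otimes_{PKP}V$.

Section 7 also uses the classical orthogonality relations, which are stated there.

## 2. Definitions

Write $\Delta(h)=h_{(1)}\otimes h_{(2)}$ and $\Delta^2=(\Delta\otimes\mathrm{id})\Delta$, and let $S$ be the antipode. The $R$-matrix and the central ribbon element $v$ satisfy
$$R\Delta(h)=\Delta^{\rm op}(h)R,\qquad (\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},$$
$$R_{21}R=(v\otimes v)\Delta(v^{-1}).$$
The quantum traces are $t_I(h)=\operatorname{Tr}_{V^I}(hg)$, where the grouplike element $g$ of the ribbon structure satisfies $S^2(h)=g^{-1}hg$. Modularity means that the matrix $s_{IJ}=(t_I\otimes t_J)(R_{21}R)$ is invertible.

Put $e=p_{(1)}\otimes S(p_{(2)})$. Then
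$$1\otimes h=(S(h_{(1)})\otimes1)\,\Delta(h_{(2)}),\qquad (h\otimes1)\,e=e\,(1\otimes h).\tag{1}$$
In the second identity, both sides equal $h_{(1)}p_{(1)}\otimes S(h_{(2)}p_{(2)})h_{(3)}$.

For $Y\in H\otimes K$, let $\langle Y\rangle=\{(f\otimes\mathrm{id})Y:f\in H^*\}$ be its space of *coefficients*. The letters $a,b$ label auxiliary copies of $H$. Thus $Y^a$ is $Y$ with its first leg in copy $a$, and $Y$ alone means $Y^a$. We write $Y^{ab}$ for $(\Delta\otimes\mathrm{id})Y$ with its first two legs in $a,b$, in that order. Subscripts, as in $h_n$, $R_{an}$ and $\Delta(h)_{an}$, also indicate the positions of legs. A bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

The algebra $K_N$ is generated by commuting copies $H_n$ of $H$ at the sites $n=0,\dots,N-1$, and by the coefficients of elements $J_n^{\pm1}\in H\otimes K_N$ on the links $n=1,\dots,N$. Indices are read modulo $N$. The relations are
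$$h_nJ_n=J_n\Delta(h)_{an},\quad J_nh_{n-1}=\Delta(h)_{a,n-1}J_n,\quad h_mJ_n=J_nh_m\ \ (m\not\equiv n-1,n),\tag{2}$$
$$J_n^aR_{ab}^{[N=1]}J_n^b=R_{ab}J_n^{ab},\tag{3}$$
$$J_n^aR_{ab}^{[m\equiv n+1]}J_m^b=J_m^bR_{ba}^{[n\equiv m+1]}J_n^a\qquad(m\not\equiv n).\tag{4}$$
For $N=1$ we write $M=J_1$, and (2) is replaced by $\Delta(h)_{a0}M=M\Delta(h)_{a0}$.

These are Definitions 1 and 5 of [AFFS]. For $N=2$ the links meet twice, so both $R$-matrices occur in (4), as the relations in [AFFS, §3.3] require.

## 3. Preparations

### 3.1 Removing the $R$-matrix

We use a variant of Nill's substitution [N] and put $X_n=J_nR_{an}^{-1}$. Relations (2)–(4) are equivalent to
$$h_nX_n=X_n\Delta(h)_{na},\quad X_nh_{n-1}=\Delta(h)_{a,n-1}X_n,\quad h_mX_n=X_nh_m\ \ (m\not\equiv n-1,n),\tag{2'}$$
$$X_n^aX_n^b=X_n^{ba},\tag{3'}$$
$$X_n^aX_m^b=X_m^bX_n^a\qquad(m\not\equiv n).\tag{4'}$$
For $N=1$, relation (2') reads $\Delta(h)_{a0}X_1=X_1\Delta(h)_{0a}$.

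Indeed, (2) and (2') are equivalent because $R\Delta=\Delta^{\rm op}R$. Applying (2) to the second leg of $R$ gives
$$R_{an}R_{ab}^{[m\equiv n+1]}J_m^b=J_m^bR_{an}R_{ab}^{[m\equiv n]},$$
and therefore
$$X_n^aX_m^b=J_n^aR_{ab}^{[m\equiv n+1]}J_m^b\;R_{ab}^{-[m\equiv n]}R_{an}^{-1}R_{bm}^{-1}.$$
For $m\not\equiv n$ this turns (4) into (4'). For $m\equiv n$ it turns (3) into (3'), since $X_n^{ba}=R_{ab}J_n^{ab}\,R_{ab}^{-1}R_{an}^{-1}R_{bn}^{-1}$.

By (3') and invertibility, $(\varepsilon\otimes\mathrm{id})X_n=1$ and $X_n^{-1}=(S^{-1}\otimes\mathrm{id})X_n$. So the $\langle X_n\rangle$ are mutually commuting unital subalgebras, and they generate $K_N$ together with the $H_n$. By (1), (2) and (2'), site elements can be moved to the right of link coefficients. Hence
$$K_N=\langle X_1\rangle\cdots\langle X_N\rangle\,H_0\cdots H_{N-1}=\langle J_1\rangle\cdots\langle J_N\rangle\,H_0\cdots H_{N-1}.\tag{5}$$
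In particular, $\dim K_N\le d^{2N}$.

### 3.2 One nonzero module

The following is a periodic version of the representation in [NS, Proposition 2.1]. Define $A,B\in H\otimes\operatorname{End}H=\operatorname{Hom}(H,H\otimes H)$ by
$$A(y)=y_{(2)}\otimes y_{(1)},\qquad B(y)=y_{(1)}\otimes y_{(2)}.$$
Their inverses in the algebra $H\otimes\operatorname{End}H$ are $(S\otimes\mathrm{id})A$ and $(S^{-1}\otimes\mathrm{id})B$. Let $H$ act on itself by left multiplication. Multiplicativity and coassociativity of $\Delta$ give
$$A(1\otimes h)=\Delta^{\rm op}(h)A,\qquad B(1\otimes h)=\Delta(h)B,$$
$$A^bA^a=A^{ba},\qquad B^aB^b=B^{ba},\qquad A^aB^b=B^bA^a.$$
For $N\ge2$, the operators $X_n=B_{n-1}A_n^{-1}$ on $H^{\otimes N}$ therefore satisfy (2')–(4'). The site algebras act by left multiplication, so **$H^{\otimes N}$ embeds in $K_N$**. This is all we need from this module.

### 3.3 The coaction

In $K_1\otimes K_N$, denote the site and the link variable of the first factor by $0'$ and $X'$. Define $\Lambda:K_N\to K_1\otimes K_N$ by
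$$X_1\mapsto X'X_1,\qquad h_0\mapsto\Delta(h)_{0'0},$$
sending every other $X_n$ and $h_n$ to its copy in the second factor.

Relations (3') and (4') are preserved because $\langle X'\rangle$ commutes with the second factor. In (2'), only site $0$ needs checking:
$$X'X_1\Delta(h)_{0'0}=X'\Delta^2(h)_{0'a0}X_1=\Delta^2(h)_{a0'0}X'X_1,\qquad \Delta(h)_{0'0}X_N=X_N\Delta^2(h)_{0'0a}.$$
For $N=1$, use the first chain alone, starting from $X'X_1\Delta^2(h)_{0'0a}$.

For $N=1$ we write $\Delta_1=\Lambda$. By (b), with $T=X_1^{-1}$, the pair $(K_1,\Delta_1)$ is a quasitriangular Hopf algebra. For every $N$, the identity $(\Delta_1\otimes\mathrm{id})\Lambda=(\mathrm{id}\otimes\Lambda)\Lambda$ is clear on generators.

In the original variables, $\Lambda$ multiplies $J_1$ on the left by $X'$ and $J_N$ on the right by $R_{a0'}$. It is thus the map $\Lambda_{1,N}$ of [AFFS].

### 3.4 Subdividing a link

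The block-spin map $\gamma:K_N\to K_{N+1}$ of [AFFS] fixes $H_0,\dots,H_{N-1}$ and $J_1,\dots,J_{N-1}$, and sends $J_N$ to $Z=v_a^{-1}J_NJ_{N+1}$. We check that it is well defined.

By (2), $Z$ commutes with $H_N$ and has the covariance of the last link of $K_N$. Relation (4) for $J_n,Z$ follows by applying (4) to $J_n,J_N$ and then to $J_n,J_{N+1}$. Finally,
$$Z^aR_{ab}^{[N=1]}Z^b=v_a^{-1}v_b^{-1}J_N^aJ_N^bR_{ba}J_{N+1}^aJ_{N+1}^b=v_a^{-1}v_b^{-1}R_{ab}J_N^{ab}R_{ba}R_{ab}J_{N+1}^{ab}=R_{ab}Z^{ab}.$$

Iterating $\gamma$ gives the monodromy map
$$\mu:K_1\to K_N,\qquad h_0\mapsto h_0,\qquad M\mapsto v_a^{1-N}J_1\cdots J_N.$$
Its image commutes with $H_1,\dots,H_{N-1}$. The description of $\Lambda$ in the variables $J_n$ shows that
$$\Lambda\gamma=(\mathrm{id}\otimes\gamma)\Lambda,\qquad\text{and hence}\qquad\Lambda\mu=(\mathrm{id}\otimes\mu)\Delta_1.\tag{6}$$

## 4. The main step

Put $P=P_N=p_1\cdots p_{N-1}$, where $p_n$ is the integral at site $n$. Since $P$ commutes with $\mu(K_1)$, the formula $j(x)=\mu(x)P$ defines a homomorphism $j:K_1\to PK_NP$.

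**Proposition 1.** *We have $K_NPK_N=K_N$, and $j$ is an isomorphism. Hence $G(W)=PW$ is an equivalence from $K_N$-modules to $K_1$-modules.*

*Proof.* We may assume $N\ge2$. Throughout, $1\le n\le N-1$.

*The idempotent $P$ is full.* By (2),
$$J_n^{-1}p_nJ_n=\Delta(p)_{an}.\tag{7}$$
By (a), one of the coefficients of the right side is $1$. Also, $J_n$ commutes with $p_{n+1},\dots,p_{N-1}$. So an ideal containing $p_np_{n+1}\cdots p_{N-1}$ contains $p_{n+1}\cdots p_{N-1}$. By induction, an ideal containing $P$ contains $1$.

*The map $j$ is onto.* Let $Y=J_1\cdots J_n$. By (1) and (2),
$$p_nY=Y\Delta(p)_{an},\qquad h_nJ_{n+1}^bp_n=S(h)_bJ_{n+1}^bp_n.$$
Using the second identity in (1), we get
$$p_n\,Y^aJ_{n+1}^b\,p_n=Y^ae_{ab}J_{n+1}^b\,p_n=e_{ab}\,(YJ_{n+1})^b\,p_n.\tag{8}$$
Thus $p_n\langle Y\rangle\langle J_{n+1}\rangle p_n\subset\langle YJ_{n+1}\rangle p_n$. This is a form of the edge contraction of lattice gauge theory; compare [AGS, MW].

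Since $p_n$ commutes with $J_{n+2},\dots,J_N$, we can apply this inclusion to (5) for $n=1,\dots,N-1$ in turn:
$$PK_NP=P\langle J_1\rangle\cdots\langle J_N\rangle PH_0\subset P\langle J_1\cdots J_N\rangle PH_0\subset j(K_1).$$

*The map $j$ is injective.* Suppose $j(x)=0$. By (6) and $\Lambda(P)=1\otimes P$,
$$x_{(1)}\otimes j(x_{(2)})=\Lambda(j(x))=0.$$
Apply the linear map $y\otimes k\mapsto y_{(1)}\otimes j(Sy_{(2)})k$, formed with the coproduct and antipode of $K_1$. The result is $x\otimes P=0$. By §3.2, $P\ne0$, so $x=0$.

The last assertion is (c). ∎

## 5. The simple modules

The next lemma is known [RS, AS, N]. We prove it by the familiar method of locating the integral in the image of the Drinfeld map.

**Lemma 2.** *We have $\langle R_{21}R\rangle=H$. There is an algebra isomorphism $\phi:K_1\to H\otimes H$ with $h_0\mapsto\Delta(h)$ and $M\mapsto R_{21}R\otimes1$.*

*Proof.* The element $Q=R_{21}R$ commutes with $\Delta(H)$. Put $c_I=(t_I\otimes\mathrm{id})Q\in\langle Q\rangle$. By (1) and the identity $t_I(xy)=t_I(yS^{-2}x)$,
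$$hc_I=(t_I\otimes\mathrm{id})\big((Sh_{(1)}\otimes1)\,Q\,\Delta(h_{(2)})\big)=(t_I\otimes\mathrm{id})\big(Q\,(h_{(2)}S^{-1}h_{(1)}\otimes h_{(3)})\big)=c_Ih.$$
The matrix $t_J(c_I)=s_{IJ}$ is invertible, so the $c_I$ form a basis of the centre. In particular, $p\in\langle Q\rangle$.

The formula $(\mathrm{id}\otimes\Delta)Q=R_{21}Q_{13}R_{12}$ shows that $\Delta\langle Q\rangle\subset H\otimes\langle Q\rangle$. By (a), $H=\langle\Delta(p)\rangle\subset\langle Q\rangle$.

Both $X_1=R_{0a}$ and $X_1=R_{a0}^{-1}$ satisfy (2') and (3'). They define homomorphisms $\pi_+,\pi_-:K_1\to H$ that are the identity on $H$. The homomorphism $\phi=(\pi_+\otimes\pi_-)\Delta_1$ sends $h_0$ to $\Delta(h)$, and sends $M=X_1R_{a0}$ to
$$R_{1a}R_{a2}^{-1}R_{a2}R_{a1}=Q_{a1}.$$
Its image contains $(H\otimes1)\Delta(H)$, which equals $H\otimes H$ by (1). Since $\dim K_1\le d^2$, the map $\phi$ is bijective. ∎

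**Proof of Theorem A, apart from unitarity.** By Proposition 1 and Lemma 2, $K_N$-modules are equivalent to $H\otimes H$-modules. So the modules
$$W_N^{IJ}=K_NP\otimes_{K_1}(V^I\otimes V^J)$$
are simple and pairwise non-isomorphic, and every module is a direct sum of them.

To find their dimensions, put $E_n=p_n\cdots p_{N-1}W_N^{IJ}$. Then $E_1=V^I\otimes V^J$ and $E_N=W_N^{IJ}$. Read (7) as an identity of operators on $H\otimes E_{n+1}$. The left side has rank $d\dim E_n$. The right side has rank $\dim E_{n+1}$, by the freeness in (a) and $pH=\mathbb Cp$. Hence $\dim E_N=d^{N-1}\dim E_1$. ∎

## 6. Proof of Theorem B

### Finite lattices

The coproduct of [AFFS, §4.3] is
$$\Delta_N(x)=(P_N\otimes1)\,(\mu\otimes\mathrm{id})\Lambda(x).\tag{9}$$
There the map $(\mu\otimes\mathrm{id})\Lambda$ is written $\Lambda_{N,N}\circ\tilde\gamma_{2N-1,N}$; the two expressions have the same values on generators.

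The tensor product of two modules is the range of $\Delta_N(1)$. By (9), it is
$$W\boxtimes W'=G(W)\otimes W',\qquad\text{with $K_N$ acting through }\Lambda.$$
Coassociativity of $\Lambda$ makes the usual associator of vector spaces $K_N$-linear. By (6) and $\Lambda(p_n)=1\otimes p_n$, there is an equality of $K_1$-modules
$$G(W\boxtimes W')=G(W)\otimes G(W').$$
The same equality holds for morphisms.

So the equivalence $G$ strictly preserves tensor products and associators. It sends the vacuum module $W_N^{00}$, where $V^0$ is trivial, to the trivial $K_1$-module.

Since $G$ is fully faithful, the unit constraints and the braiding of $K_1$-modules lift uniquely, and the lifts satisfy the same axioms. This lift is also how [AFFS] obtain the braiding. Thus $G$ is an equivalence of braided tensor categories. ∎

### The infinite lattice

The algebra $K_\infty=\varinjlim(K_N,\gamma)$ contains commuting idempotents $p_1,p_2,\dots$, and the image of $K_N$ commutes with $p_n$ for $n\ge N$. The maps $\mu$ and $\Lambda$ pass to the limit by (6).

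Call a $K_\infty$-module *admissible* if each vector is fixed by all but finitely many $p_n$. In such a module, $P_Nw$ is eventually constant; call its limit $Pw$. On a tensor product of admissible modules, the operators (9) then converge pointwise to
$$\Delta_\infty(x)=(P\otimes1)(\mu\otimes\mathrm{id})\Lambda(x).$$

**Lemma 3.** *The functor $G(W)=PW$ is an equivalence from admissible modules to $K_1$-modules.*

*Proof.* An admissible module is the union of the $K_N$-modules
$$W_N=\{w:\ p_nw=w\text{ for all }n\ge N\}.$$
They satisfy $W_N=p_NW_{N+1}$ and $P_NW_N=W_1=PW$. Conversely, any tower of $K_N$-modules with $W_N=p_NW_{N+1}$ has an admissible union.

Given a $K_1$-module $V$, Proposition 1 provides modules $W_N$ with $P_NW_N=V$. Since also $P_N(p_NW_{N+1})=V$, it provides a unique isomorphism $W_N\cong p_NW_{N+1}$ extending the identity of $V$. So every $V$ arises from a tower.

Likewise, a $K_1$-linear map $W_1\to W_1'$ extends uniquely to each $W_N$, and uniqueness makes the extensions compatible. ∎

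The admissible modules are therefore exactly the direct sums of the modules $W_\infty^{IJ}=\bigcup_NW_N^{IJ}$. With Lemma 3 in place of Proposition 1, the argument for finite $N$ applies word for word. This proves Theorem B. ∎

**Why this reading is needed.** Let $d>1$. The identity $(\gamma\otimes\gamma)\Delta_N=\Delta_{N+1}\gamma$ asserted in [AFFS] fails at $1$, because $P_N\ne P_{N+1}$. So $\Delta_\infty$ has to be taken as a limit.

Nor can all modules be allowed. Choose $q_n\in\{p_n,1-p_n\}$ for every $n$. By §3.2, all products $q_1\cdots q_n$ are nonzero, so the elements $1-q_n$ generate a proper left ideal. Hence some simple module is generated by a vector fixed by every $q_n$. Each of its vectors is fixed by all but finitely many $q_n$, so choices that differ infinitely often give non-isomorphic modules. Thus $K_\infty$ has uncountably many simple modules, while $K_1$ has finitely many.

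## 7. Unitarity

No involution has been used so far. Now assume, as [AFFS] do, that $H$ has an involution for which the $V^I$ are $\ast$-representations on Hilbert spaces, and that
$$\Delta(h)^*=\Delta^{\rm op}(h^*),\qquad R^*=R_{21}^{-1}.\tag{10}$$
Here $(x\otimes y)^*=x^*\otimes y^*$. The involution they prescribe on $K_N$ extends that of each $H_n$ by
$$J_n^*=\Sigma_{an}^{-1}J_n^{-1}\Sigma_{a,n-1},\qquad\Sigma=\Delta(\kappa^{-1})(\kappa\otimes\kappa)R^{-1},\tag{11}$$
where $\kappa$ is a suitable central square root of $v$. These assumptions turn out to be very restrictive.

**Lemma 4.** *Under these assumptions, $H$ is the group algebra of an abelian group $\Gamma$ of odd order, whose elements are unitary. One can choose $\kappa$ so that $\Sigma=1$.*

*Proof.* Let $\lambda$ be the trace of the regular representation, divided by $d$. We use the Larson–Radford theorems and the orthogonality relations [LR, L] in the following form. A semisimple Hopf algebra over $\mathbb C$ has a basis $u_{ij}^\alpha$, with $1\le i,j\le n_\alpha$, such that
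$$\Delta(u_{ij}^\alpha)=\sum_ru_{ir}^\alpha\otimes u_{rj}^\alpha,\qquad\lambda\big(S(u_{kl}^\beta)\,u_{ij}^\alpha\big)=\delta_{\alpha\beta}\delta_{li}\delta_{kj}/n_\alpha.$$

Suppose some $n_\alpha>1$, and take $y=u_{ij}^\alpha$ with $i\ne j$. For $z=S(u_{kl}^\beta)$,
$$(\lambda\otimes\lambda)\big(\Delta^{\rm op}(z)\Delta(y)\big)=\sum_{m,r}\lambda\big(S(u_{km}^\beta)u_{ir}^\alpha\big)\,\lambda\big(S(u_{ml}^\beta)u_{rj}^\alpha\big)=0,$$
because a nonzero term requires both $m=i$ and $m=j$. By linearity this holds for $z=y^*$, so (10) gives $(\lambda\otimes\lambda)(\Delta(y)^*\Delta(y))=0$. But $\lambda\otimes\lambda$ is a faithful positive trace on the $C^*$-algebra $H\otimes H$. So $y=0$, a contradiction.

Thus all $n_\alpha=1$, and $H=\mathbb C\Gamma$ for a finite group $\Gamma$. For $x\in\Gamma$, the element $x^*x$ is grouplike and positive. It has finite order, so it equals $1$.

The space $\langle R\rangle$ is a homomorphic image of the commutative algebra $H^*$. It is also a subcoalgebra, so it is spanned by a subgroup of $\Gamma$ and is $\ast$-stable. Both $R$ and $R_{21}=(R^*)^{-1}$ therefore lie in $H\otimes\langle R\rangle$. Lemma 2 gives $H=\langle R\rangle$, so $\Gamma$ is abelian.

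Now $R$ is a bicharacter of the dual group. Hence $R^d=1$, and (10) gives $R_{21}=R$. A character of order two would give a row of $(s_{IJ})$ proportional to the row of the trivial character. So $d$ is odd.

Raising $R^2=(v\otimes v)\Delta(v^{-1})$ to the power $d$ shows that $v^d$ is grouplike. Thus $v^{d^2}=1$. Put $\kappa=v^{(d^2+1)/2}$. Then $\kappa^2=v$ and $\Sigma=R^{d^2+1}R^{-1}=1$. ∎

For such $H$, the equation $\Sigma=1$ is exactly the sign normalisation of $\kappa$ assumed in [AS, §3.1]. With it, (11) reads $J_n^*=J_n^{-1}$.

**End of the proof of Theorem A.** The algebra $K_N$ is generated by the invertible elements $x_n$ and $(\chi\otimes\mathrm{id})J_n$, where $x\in\Gamma$ and $\chi$ is a character of $\Gamma$. By (2)–(4), they have finite order and commute up to $d$-th roots of unity. So they generate a finite group.

Average an inner product on each $W_N^{IJ}$ over this group. All the generators become unitary. The adjoint operation on $K_N\cong\bigoplus_{I,J}\operatorname{End}W_N^{IJ}$ is therefore the involution (11), and each $W_N^{IJ}$ is a $\ast$-representation. ∎

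The maps $\gamma$ send these unitary generators to unitaries, so they preserve the involution. By Schur's lemma, the inclusions $W_N^{IJ}\subset W_{N+1}^{IJ}$ become isometric after rescaling. Hence the $W_\infty^{IJ}$ are unitary too.

## Appendix: the explicit formulas

This appendix is not needed for Theorems A and B. It recovers the explicit model of [AFFS, Theorem 7].

Put $U_n=v_a^{1-n}J_1\cdots J_n$, so that $U_N=\mu(M)$. For $n<N$, the computation in §3.4 shows inductively that $U_n$ satisfies (2) and (3) as a link from site $0$ to site $n$. In particular, $U_n^bU_n^aR_{ab}=R_{ba}U_n^aU_n^b$. Together with (4), this gives
$$U_m^bR_{ba}^{[m=N]}U_n^a=R_{ba}U_n^aU_m^b\qquad(n<m\le N).$$

Let $\mathbf U=U_1^{a_1}\cdots U_{N-1}^{a_{N-1}}$ and $\Theta_n=R_{ba_1}\cdots R_{ba_{n-1}}$. For $w\in PW_N^{IJ}$ and $1\le n<N$, moving generators to the right yields
$$h_n\mathbf Uw=\mathbf Uw\,h_{a_n},\qquad h_0\mathbf Uw=S(h_{(1)})_{a_1}\cdots S(h_{(N-1)})_{a_{N-1}}\mathbf U\,(h_{(N)})_0w,$$
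$$U_n^b\mathbf Uw=\Theta_n\,U_1^{a_1}\cdots\big(R_{ba_n}U_n^{ba_n}\big)\cdots U_{N-1}^{a_{N-1}}w,\qquad U_N^b\Theta_N\mathbf Uw=\Theta_N\mathbf U\,U_N^bw.$$
In the last formula, $\Theta_N$ can be removed from the left side because $R$ is invertible in $H\otimes H^{\rm op}$, with inverse $(\mathrm{id}\otimes S)R$.

The coefficients of the $\mathbf Uw$ therefore span a nonzero submodule, which must be all of $W_N^{IJ}$. By the dimension count, they identify $W_N^{IJ}$ with $(H^*)^{\otimes(N-1)}\otimes V^I\otimes V^J$. The four formulas are those of [AFFS], and the $\Theta_n$ are their tails of $R$-matrices.
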